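\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\bi}{\mathbf i}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Rb}{R^{tbd}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Ad}{\operatorname{Ad}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Non-binary dihedral representations of tangles]{Non-binary dihedral traceless $SU(2)$ representations of 2-stranded tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a 2-stranded tangle in the 3-ball is rational if and only if all of its traceless $SU(2)$ representations are binary dihedral, and we prove the corresponding statement in every $\ZZ/2$ homology ball. For the standard tangle of every torus knot we show that the traceless character variety is an arc together with disjoint smooth circles, and we count the circles which cross the arc. As a consequence we disprove a conjecture of Fukumoto, Kirk and Pinz\'on-Caicedo on instanton differentials, and list the torus knots for which it fails.
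\end{abstract}

\maketitle

\section{Introduction}

In \cite{FKP}, Fukumoto, Kirk and Pinz\'on-Caicedo study the space $R(Y,T)$ of conjugacy classes of traceless $SU(2)$ representations of a 2-stranded tangle $T$ in a $\ZZ/2$ homology ball $Y$, and its restriction map to the pillowcase. This map is the main ingredient in the description, due to Hedden, Herald and Kirk \cite{HHK1}, of the generators of the reduced singular instanton complex of a knot. Write
\[
R(Y,T)=\Rb(Y,T)\sqcup R^n(Y,T),
\]
where $\Rb$ consists of the traceless binary dihedral representations. The main theorem of \cite{FKP} says that $\Rb$ is a disjoint union of one arc and finitely many circles, each with straight image in the pillowcase. The remainder $R^n$ is treated there for pretzel knots and, mostly by computer, for a list of torus knots. That list led to the following conjecture.

\medskip
\noindent{\bf Conjecture} (\cite[Section 6]{FKP}){\bf.} {\em Let a knot in $S^3$ be the union of $(Y,T)$ and a trivial tangle, with $R(Y,T)$ non-degenerate. If the closure of $R^n$ is disjoint from $\Rb$, then the differential of the reduced instanton complex vanishes.}
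\medskip

This article concerns $R^n$. We determine exactly when it is empty, so that the theorem of \cite{FKP} describes the whole variety. We find how it meets $\Rb$ for every torus knot. Finally we show that the conjecture is false.

The existence of representations comes from Kronheimer and Mrowka's non-vanishing theorem \cite{KM2}, and we borrow their device of attaching (punctured torus)$\times S^1$ to force a curve to be traceless. Shearing a pillowcase by holonomy perturbations is an idea of Floer, developed in \cite{BD,KM1,Ze} and, for Conway spheres, in \cite{HHK2}. The closest earlier results are the non-vanishing theorems for webs \cite{KM4} and for sutured manifolds with tangles \cite{XZ}. For tangles in $B^3$, either could be used to produce one point on the equator in Theorem \ref{equator}. We have not found the characterization of rational tangles in the literature.

For torus knots, \cite{HHK2} shows that the variety becomes a 1-manifold after perturbation and computes further examples. The $(3,n)$ torus knots are analyzed by Wuebben; see \cite{W} and the companion papers cited there. The rank of the instanton homology of torus knots is due to Li and Ye \cite{LY}. Our smallest counterexample, the $(5,11)$ torus knot, is the running example of \cite{HHK2}. That one case could be extracted from the computation there together with \cite{LY}, although we have not seen it recorded.

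\bigskip

The article is organized as follows. Section 2 fixes notation and identifies $\Rb$ as the fixed set of an involution. In Section 3 we show that the image of $R^n$ in the pillowcase contains an arc whenever $T$ is not split, and we deduce the main result.

\medskip
\noindent{\bf Theorem \ref{main}.} {\em For a 2-stranded tangle $T$ in a $\ZZ/2$ homology ball $Y$, the following are equivalent.
\begin{enumerate}
\item[(a)] $(Y,T)$ is the connected sum of a rational tangle and a closed 3-manifold whose fundamental group has no non-trivial $SU(2)$ representation.
\item[(b)] $R(Y,T)=\Rb(Y,T)$.
\item[(c)] $R^n(Y,T)$ is finite.
\item[(d)] $R(Y,T)$ is homeomorphic to an arc.
\item[(e)] The restriction map to the pillowcase is injective.
\end{enumerate}
If $Y$ is an integral homology ball, they are also equivalent to:
\begin{enumerate}
\item[(f)] $R(Y,T)$ contains no embedded circle.
\end{enumerate}}
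\medskip

When $Y=B^3$, or when $Y\setminus T$ is irreducible, (a) says simply that $T$ is rational. Whether the closed summand in (a) must always be $S^3$ is Problem 3.105(A) on Kirby's list; see \cite{LPZ}.

Section 4 treats all torus knots. Theorem \ref{torus} shows that the closure of $R^n$ is a disjoint union of smooth circles and counts those which meet $\Rb$. Theorem \ref{diff} shows that, for the standard tangle, the conjecture fails for the $(p,q)$ torus knot exactly when
\[
p,\ q,\ r \text{ are odd},\qquad p\not\equiv\pm2 \pmod q,\qquad q\not\equiv\pm2\pmod p,
\]
where $r$ is the least positive inverse of $p$ modulo $q$. The rank of the differential is unbounded among these knots. The converse of the conjecture holds for all torus knots. Section 5 gives a consequence for $SL(2,\mathbb C)$ and says what is left open.

\section{Representations of tangles}

We regard $SU(2)$ as the unit quaternions, so the traceless elements are the unit imaginary ones. Throughout, $T$ is a pair of disjoint properly embedded arcs in a $\ZZ/2$ homology ball $Y$. Let $X$ be the exterior of $T$, and let $S=X\cap\partial Y$, a four-holed sphere. The tangle is {\em rational} if $(Y,T)$ is homeomorphic to the trivial tangle in $B^3$. It is {\em split} if some essential, non-peripheral simple closed curve in $S$ bounds a disk in $X$.

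A representation of $\pi_1X$ is {\em traceless} if it sends the meridians to traceless elements. The space $R=R(Y,T)$ of their conjugacy classes is compact and semialgebraic. Write $\pi_1S=\langle a,b,c,d\mid ba=cd\rangle$. The pillowcase is the traceless character variety of $S$. It is identified with $(\RR/2\pi\ZZ)^2/\pm1$ by
\begin{equation}\label{pillow}
a\mapsto\bi,\qquad b\mapsto e^{\gamma\bk}\bi,\qquad c\mapsto e^{\theta\bk}\bi,\qquad d\mapsto e^{(\theta-\gamma)\bk}\bi
\end{equation}
\cite[Proposition 3.1]{HHK1}. We denote the image of $R$ in the pillowcase by $\Lambda$.

\subsection{The sign character}
The meridians of the two strands form a basis of $H_1(X;\ZZ/2)$. Let $\varepsilon:\pi_1X\to\{\pm1\}$ send both to $-1$. A representation is {\em traceless binary dihedral} if, after conjugation, it sends $\ker\varepsilon$ into the circle $\{e^{t\bk}\}$ and all other elements into $\{e^{t\bk}\bi\}$. By \cite[Proposition 2.1]{FKP}, the involution $\iota(\rho)=\varepsilon\rho$ of $R$ does not change the restriction to the pillowcase.

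\begin{prop}\label{fixed}
The fixed set of $\iota$ is $\Rb$.
\end{prop}

\begin{proof}
The two circles above consist of the elements which commute, respectively anticommute, with $\bk$. So $\rho$ is traceless binary dihedral exactly when $g\rho g^{-1}=\varepsilon\rho$ for some $g$ conjugate to $\bk$. Any $g$ satisfying this equation anticommutes with the image of a meridian. It is then conjugate to $-g$, and hence to $\bk$.
\end{proof}

\section{Non-binary dihedral representations of a two stranded tangle}

\subsection{The longitude of a tangle}
Let $\tilde Y$ be the 2-fold cover of $Y$ branched over $T$. Its boundary is a torus, and $H_1(\tilde Y)$ is the sum of $\ZZ$ and a finite group of odd order \cite[Section 3.1]{FKP}. Slopes on $\partial\tilde Y$ correspond, by lifting, to essential non-peripheral simple closed curves in $S$. Exactly one such curve $\lambda$ lifts to a torsion class in $H_1(\tilde Y)$.

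If one of these curves bounds a disk in $X$, then its lift is null-homologous, so it is $\lambda$. By Dehn's lemma, {\em $T$ is split if and only if $\lambda$ is trivial in $\pi_1X$.}

In this section we mark $S$ so that $\lambda=ba$, with no convention about which punctures lie on the same strand. Put $\varphi=\theta-\gamma$ and $\lambda'=c^{-1}b$. The representation \eqref{pillow} sends
\[
\lambda\mapsto -e^{\gamma\bk},\qquad \lambda'\mapsto e^{\varphi\bk}.
\]
Thus $\lambda$ is traceless precisely on the {\em equator} $E=\{\gamma=\pi/2\}$ of the pillowcase.

\begin{lem}\label{odd}
The image of $\Rb$ is disjoint from $E$.
\end{lem}

\begin{proof}
If $\rho$ is traceless binary dihedral, then $\Ad\rho$ is abelian on $\ker\varepsilon$ and kills the squares of the meridians. So it induces a homomorphism on $H_1(\tilde Y)$, and $\Ad\rho(\lambda)$ has odd order. A traceless element has order two in $SO(3)$.
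\end{proof}

\begin{thm}\label{equator}
If $T$ is split, then $\Lambda$ lies in the edge $\{\gamma=\pi\}$. If $T$ is not split, then every neighborhood of $E$ contains infinitely many points of the image of $R^n$. In that case the image of $R^n$ meets $E$ and contains an arc.
\end{thm}

\subsection{Shearing the pillowcase}
We use two facts about the instanton Floer homology $I^w(N)$ of a closed oriented 3-manifold $N$. Here $w\subset N$ is a closed 1-manifold which meets some embedded torus an odd number of times.

\begin{enumerate}
\item[(F1)] If $N$ is irreducible, then $I^w(N)\neq0$ \cite[Theorem 7.21]{KM2}.
\item[(F2)] Let $J_1,J_2$ be disjoint framed knots in $N\setminus w$, and let $f_1,f_2$ be smooth odd $2\pi$-periodic functions. If $I^w(N)\ne0$, there is a representation $\pi_1(N\setminus(w\cup J_1\cup J_2))\to SU(2)$ with the following properties. The meridians of $w$ go to $-1$. For each $j$, the longitude and meridian of $J_j$ go to $e^{t\bq}$ and $e^{f_j(t)\bq}$, for some real $t$ and unit imaginary $\bq$.
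\end{enumerate}
The representations in (F2) are the critical points of a holonomy perturbation of the Chern--Simons function, and without critical points the Floer homology would vanish. See \cite[Lemma 4]{BD}, \cite{KM1} and \cite[Section 4]{LPZ}.

\begin{prop}\label{shear}
Suppose that $X$ is irreducible and $T$ is not split. Let $f,g$ be smooth odd $2\pi$-periodic functions. Let $\Phi$ be the map of the pillowcase obtained by applying first $(\gamma,\varphi)\mapsto(\gamma,\varphi+f(\gamma))$ and then $(\gamma,\varphi)\mapsto(\gamma+g(\varphi),\varphi)$. Then $\Phi(\Lambda)$ meets $E$.
\end{prop}

\begin{proof}
Remove an annular neighborhood of $\lambda$ from $S$, leaving a union $\Pi$ of two pairs of pants. The rest of $\partial X$ consists of three annuli, whose cores are $\lambda$ and meridians $\mu_1,\mu_2$ of the two strands. All three cores are non-trivial in $\pi_1X$. Every essential simple closed curve in a pair of pants is peripheral, so $\Pi$ is incompressible in $X$.

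It follows that the double $W$ of $X$ along $\Pi$ is irreducible. Its boundary consists of three tori, the doubles of the three annuli. These tori are incompressible, since an irreducible manifold with a compressible boundary torus is a solid torus.

Let $F$ be a once-punctured torus, with simple closed curves $\alpha,\beta$ which cross once. Attach three copies of $F\times S^1$ to $W$ so that the $S^1$ fibers are identified with $\lambda$, $\mu_1$ and $\mu_2$. The result $N$ is closed and irreducible. Let $w$ be the union of the three copies of $\alpha\times\{\mathrm{pt}\}$. It meets each torus $\beta\times S^1$ once, so $I^w(N)\ne0$ by (F1).

Choose a collar $S\times[0,3]$ in the first copy of $X$, with $S\times\{3\}=S$. Apply (F2) to $J_1=\lambda\times\{1\}$ and $J_2=\lambda'\times\{2\}$, framed by the level surfaces, and call the resulting representation $\rho$. Since $\beta\times S^1$ meets $w$ once, the images of its two generators anticommute. So the fiber is traceless. Since $F\setminus\alpha$ is connected, $\mu_1$, $\mu_2$ and $\lambda\times\{3\}$ are all traceless.

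The part of $X$ below the collar is another copy of $X$, so the restriction of $\rho$ to $S\times\{0\}$ is a point of $\Lambda$. The restriction to $S\times\{3\}$ is a point of $E$. It remains to compare them.

Each of $\lambda,\lambda'$ cuts $S$ into two pairs of pants. By van Kampen's theorem, when the level surface passes $J_j$, the representation of one of these pairs of pants is conjugated by the image of the meridian of $J_j$, and the other is unchanged. For $J_1$ this conjugates $c,d$ by $e^{\pm f_1(\gamma+\pi)\bk}$, which fixes $\gamma$ and adds $\pm2f_1(\gamma+\pi)$ to $\varphi$. For $J_2$ it conjugates $b,c$ by $e^{\pm f_2(\varphi)\bk}$, which fixes $\varphi$ and adds $\pm2f_2(\varphi)$ to $\gamma$. The signs depend only on orientation conventions. The formulas remain true when the longitude of $J_j$ is central, since $f_j(0)=f_j(\pi)=0$. We can therefore choose $f_1,f_2$ so that the composite is $\Phi$.
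\end{proof}

\begin{proof}[Proof of Theorem \ref{equator}]
If $T$ is split, then $-e^{\gamma\bk}=1$ at every point of $\Lambda$.

Suppose that $T$ is not split. Removing the closed connected summands of $X$ changes neither $\Lambda$ nor the non-triviality of $\lambda$, so Proposition \ref{shear} applies to $\Lambda$. Assume that for some $0<\eta<\pi/2$ the band $|\gamma-\pi/2|<\eta$ contains only finitely many points $(\gamma_i,\varphi_i)$ of $\Lambda$.

Take $f$ equal to a constant $f_0$ on this band, with $\sin(\varphi_i+f_0)\neq0$ for all $i$. Take $g(\varphi)=t\sin\varphi$ with $0<t<\eta$. Points outside the band are not carried to $E$, and each $(\gamma_i,\varphi_i)$ is carried to $E$ for at most one value of $t$. This contradicts Proposition \ref{shear}.

So every band contains infinitely many points of $\Lambda$, and the compact set $\Lambda$ meets $E$. By Lemma \ref{odd} and compactness, a narrow band misses the image of $\Rb$. Finally, the image of $R^n$ is semialgebraic in trace coordinates, and an infinite semialgebraic set contains an arc.
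\end{proof}

\subsection{Tangles with only binary dihedral representations}
For split tangles we need the following. When $Z=S^3$ it is \cite[Corollary 7.17]{KM2}.

\begin{lem}\label{knot}
Let $K$ be a knot with irreducible exterior in an integral homology sphere $Z$. If $K$ has no non-abelian traceless representation, then $(Z,K)$ is the unknot in $S^3$.
\end{lem}

\begin{proof}
The abelian traceless representation is non-degenerate because $\Delta_K(-1)\neq0$. By \cite{DS}, $I^\natural(Z,K)$ is the homology of a complex $C\oplus C[1]\oplus\ZZ$, where $C$ is generated by the irreducible critical points. Here $C=0$, so $I^\natural(Z,K)$ has rank one. By \cite[Proposition 1.4]{KM3}, this is also the dimension of the sutured instanton homology of the exterior with two meridional sutures.

This sutured manifold is a taut homology product. A taut homology product with one-dimensional sutured instanton homology is a product \cite[Theorem 7.18]{KM2}. So the exterior is a solid torus whose core is homotopic to the meridian.
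\end{proof}

\begin{thm}\label{main}
Conditions {\rm(a)--(e)} of the introduction are equivalent for every 2-stranded tangle in a $\ZZ/2$ homology ball. In an integral homology ball they are equivalent to {\rm(f)}.
\end{thm}

\begin{proof}
Assume (a). Every representation factors through the free group on two meridians, and $\pi_1S$ maps onto this group. Two unit imaginary quaternions lie in a plane, and they are determined up to conjugation by the angle between them. This gives (b), (d), (e) and (f).

By Proposition \ref{fixed}, (e) implies (b). The set $\Rb$ contains an arc \cite[Theorem 3.2]{FKP}, and an involution of an arc with two fixed points is the identity. So (d) also implies (b). Clearly (b) implies (c).

\medskip
Assume (c). By Theorem \ref{equator}, $T$ is split. The splitting disk cuts $Y$ into two $\ZZ/2$ homology balls, each containing one strand. Hence $\pi_1X=G_1*G_2$, where $G_j$ is the group of a knot $K_j$ in a $\ZZ/2$ homology sphere $Z_j$. Let $\mu_j\in G_j$ be the meridian. Since $Z_j$ is also a $\ZZ/4$ homology sphere, there is a unique homomorphism $\rho_j^0:G_j\to\{\pm1,\pm\bi\}$ with $\rho^0_j(\mu_j)=\bi$.

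We claim that no other $SU(2)$ representation of $G_j$ sends $\mu_j$ to $\bi$. Suppose that $\rho_1$ is another one, say for $j=1$. Its image is not contained in $\{\pm1,\pm\bi\}$, so some $\xi\in G_1\cap\ker\varepsilon$ has non-central image $e^{t\bp}$. For a unit imaginary $\bq$, extend $\rho_1$ to $\rho_\bq$ on $\pi_1X$ using the conjugate of $\rho_2^0$ which sends $\mu_2$ to $\bq$. If $\rho_\bq$ is traceless binary dihedral, then $\bq$ is perpendicular to $\bp$. But
\[
\Real\rho_\bq(\xi\mu_2)=-\sin t\,\langle\bp,\bq\rangle
\]
takes infinitely many non-zero values. So $R^n$ is infinite, a contradiction.

The claim implies that $H_1(Z_j)=0$, since otherwise we could multiply $\rho_j^0$ by a non-trivial character with values in $\{e^{t\bi}\}$. Write the exterior of $K_j$ as $X_j\#Z_j'$ with $X_j$ irreducible and $Z_j'$ closed. By the claim, $\pi_1Z_j'$ has no non-trivial $SU(2)$ representation, and $\pi_1X_j$ has no non-abelian traceless one. By Lemma \ref{knot}, $X_j$ is the exterior of the unknot in $S^3$. So $(Y,T)$ is the connected sum of a rational tangle and $Z_1'\#Z_2'$, which is (a).

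\medskip
Finally, let $Y$ be an integral homology ball for which (c) fails. We find a circle in $R$. Triangulate $R$ so that $\Rb$ is a subcomplex. We may assume that $R$ is a graph, and then some edge lies outside $\Rb$. There are exactly two abelian points, and they are the ends of the arc in $\Rb$. Near any other point $R$ is a real analytic set, because $SO(3)$ acts freely on non-abelian representations. Sullivan's theorem \cite{Su} says that links of points in real analytic sets have even Euler characteristic, so these other points have even valence.

Delete the open edges of the arc. The remaining graph has an edge, and only the two ends of the arc can have odd valence in it. So it contains either a circle or a path joining those ends. In both cases $R$ contains a circle.
\end{proof}

\section{Torus knots}

\subsection{The tangle and its equations}
Let $p,q\geq2$ be relatively prime, and write $pr+qs=1$ with $0<r<q$, as in the examples of \cite{FKP}. Let $(Y,T)$ be the {\em standard tangle} of the torus knot $T_{p,q}$, that is, the tangle of \cite[Section 4.1]{FKP}, with the marking used there. Put
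\[
m=p+s,\quad n=q-r,\quad m'=-s,\quad n'=r,\qquad l=m-m',\quad k=n'-n.
\]
The first four integers are positive, and
\[
m+m'=p,\qquad n+n'=q,\qquad mn'-m'n=1,\qquad pk+ql=2.
\]
By \cite[Section 4.1]{FKP}, $\pi_1X$ is free on two generators $A,B$, with
\[
a=A^mB^n,\qquad b^{-1}=A^{m'}B^{n'},\qquad b^{-1}c=A^pB^q.
\]
Send $A$ to $e^{u\bp}$ and $B$ to $e^{v\bq}$, where $u,v\in[0,\pi]$, and let $\tau=\langle\bp,\bq\rangle$. Then $R$ is cut out by
\begin{align*}
E_1&=\cos mu\,\cos nv-\tau\sin mu\,\sin nv=0,\\
E_2&=\cos m'u\,\cos n'v-\tau\sin m'u\,\sin n'v=0;
\end{align*}
compare \cite[Theorem 11.1]{HHK1}. These are polynomials in the trace coordinates $x=\cos u$, $y=\cos v$, $z=\tau\sin u\sin v$. A point of $R$ is {\em regular} if $dE_1$ and $dE_2$ are independent there. When $0<u,v<\pi$, and in particular at non-abelian points, we may use $(u,v,\tau)$ as coordinates instead.

Exchanging $p$ and $q$ only exchanges $u$ with $v$ and $E_1$ with $E_2$. So {\em we assume that $q$ is odd}. Then $k$ is odd, and there are three cases.
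\begin{enumerate}
\item[(I)] $p$ and $r$ are odd. Then $m,n'$ are odd and $m',n$ are even.
\item[(II)] $p$ is odd and $r$ is even. Then $m,n'$ are even and $m',n$ are odd.
\item[(III)] $p$ is even. Then $m,m'$ are odd.
\end{enumerate}
In cases (I) and (II) we have $\varepsilon(A)=\varepsilon(B)=-1$, and in case (III) we have $\varepsilon(A)=-1$ and $\varepsilon(B)=1$. By Proposition \ref{fixed}, $\Rb$ is the arc $\{x=y=0\}$ in the first two cases and the arc $\{x=z=0\}$ in the third. Its ends are the only abelian points of $R$.

\subsection{Singular points}

\begin{thm}\label{torus}
Put $\nu=0$, $2$, $|k-1|$ in cases {\rm(I)}, {\rm(II)}, {\rm(III)} respectively. Then $R$ is regular except at $\nu$ interior points of the arc $\Rb$. The closure of $R^n$ is a finite disjoint union of smoothly embedded circles. Exactly $\nu/2$ of these circles meet $\Rb$, each crossing it transversally in two points.
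\end{thm}

The proof rests on an observation in plane geometry. In the $(\xi,\eta)$-plane consider the two families of parallel lines
\[
\Gamma=\RR(m,m')+\pi\ZZ^2,\qquad \Gamma'=(\tfrac\pi2,\tfrac\pi2)+\RR(n,n')+\pi\ZZ^2.
\]
Both are invariant under $\pi\ZZ^2$ and under $-1$. For $\kappa>0$, let $C_\kappa\subset[0,\frac\pi2]^2$ be the graph of $\eta=\arctan(\kappa\tan\xi)$. Its slope is
\[
\frac{\sin2\eta}{\sin2\xi}=\frac{\kappa}{\cos^2\xi+\kappa^2\sin^2\xi},
\]
which runs monotonically from $\kappa$ to $1/\kappa$. So $C_\kappa$ is strictly concave for $\kappa>1$ and strictly convex for $\kappa<1$.

\begin{lem}\label{plane}
The sets $\Gamma$ and $\Gamma'$ do not meet in the strip $0<\xi<\frac\pi2$. No $C_\kappa$ is tangent both to a line of $\Gamma$ and to a line of $\Gamma'$.
\end{lem}

\begin{proof}
At a common point, $m'\xi-m\eta$ and $n'\xi-n\eta$ lie in $\frac\pi2\ZZ$. Since $mn'-m'n=1$, so does $\xi$. This proves the first statement.

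The slopes of $\Gamma$ and $\Gamma'$ differ, so a curve tangent to both has $\kappa\neq1$ and two distinct points of tangency. Two tangent lines to a strictly convex or concave graph cross at an abscissa strictly between the points of tangency. This contradicts the first statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
{\em Step 1: every point of $R^n$ is regular.} Put $g_1=\sin mu\sin nv$ and $g_2=\sin m'u\sin n'v$, so that $\partial_\tau E_j=-g_j$.

Suppose that $g_1=0$. Then $E_1=0$ forces either $\sin mu=\cos nv=0$ or $\cos mu=\sin nv=0$. In both cases $dE_1$ is non-zero and has no $d\tau$ term. The same holds for $E_2$ when $g_2=0$. So the point is regular if exactly one $g_j$ vanishes. If both vanish, then $mu,m'u,nv,n'v$ all lie in $\frac\pi2\ZZ$, so $u=v=\frac\pi2$. One of $m,m'$ is then even: otherwise $g_1=g_2=0$ would make both $n$ and $n'$ even. So $p$ is odd and the point lies on $\Rb$.

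Now suppose that $g_1g_2\neq0$. The equations read $\tau=h_1=h_2$, where
\[
h_1=\cot mu\,\cot nv,\qquad h_2=\cot m'u\,\cot n'v,
\]
and the point is regular unless $dh_1=dh_2$.

First let $\tau=0$. If $\cot mu=\cot m'u=0$, then $u=\frac\pi2$ and $p$ is even, so the point lies on $\Rb$. Since $q$ is odd, $\cot nv$ and $\cot n'v$ do not both vanish. In the remaining cases one of $dh_1,dh_2$ is a non-zero multiple of $du$ and the other is a non-zero multiple of $dv$.

Next let $\tau\neq0$. Taking logarithmic derivatives, $dh_1=dh_2$ becomes
\begin{equation}\label{crit}
\frac{\sin2m'u}{\sin2mu}=\frac{m'}{m},\qquad \frac{\sin2n'v}{\sin2nv}=\frac{n'}{n}.
\end{equation}
Consider the points $U=(mu,m'u)\in\Gamma$ and $V=(\frac\pi2-nv,\frac\pi2-n'v)\in\Gamma'$. The equation $h_1=h_2$ says that $\tan\eta/\tan\xi$ has the same value $\kappa$ at $U$ and at $V$. By \eqref{crit}, $\kappa>0$. So we can move each of $U,V$ into the open square $(0,\frac\pi2)^2$ using $\pi\ZZ^2$ and $-1$. These moves preserve $\Gamma$, $\Gamma'$, $\tan\eta/\tan\xi$ and $\sin2\eta/\sin2\xi$. Now \eqref{crit} says that $C_\kappa$ is tangent to $\Gamma$ at $U$ and to $\Gamma'$ at $V$, contradicting Lemma \ref{plane}.

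\medskip
{\em Step 2: the points of $\Rb$.} Both $E_j$ vanish along the arc. So a point of the arc is regular unless the Jacobian determinant $J$ of $(E_1,E_2)$ in the two normal directions vanishes. We show that $J$ has exactly $\nu$ zeros, all simple and interior.

In cases (I) and (II) the normal coordinates are $u-\frac\pi2$ and $v-\frac\pi2$. Up to the signs of the rows, the Jacobian matrices are
\[
\begin{pmatrix}m&\tau n\\ \tau m'&n'\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\tau m&n\\ m'&\tau n'\end{pmatrix}
\]
respectively. The first determinant, $mn'-\tau^2m'n$, is positive on $[-1,1]$. The second, $\tau^2mn'-m'n$, has two simple zeros in $(-1,1)$.

In case (III) the normal coordinates are $x$ and $z$, and $J=\pm D(v)/\sin v$, where
\[
D(v)=m\cos nv\,\sin n'v-m'\sin nv\,\cos n'v.
\]
At $v=0$ and $v=\pi$ we get $J=\pm(mn'-m'n)\neq0$. To count the other zeros, work in the torus $\RR^2/\pi\ZZ^2$. Put $\kappa=m/m'$, and let $C$ be the smooth closed curve $C_\kappa\cup(-C_\kappa)$, of class $(1,1)$. It is cut out transversally by $m'\sin\eta\cos\xi-m\sin\xi\cos\eta$. The value of this function at
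\[
V(v)=(\tfrac\pi2+nv,\tfrac\pi2+n'v)
\]
is $D(v)$. So the zeros of $D$ in $[0,\pi)$ are the intersections of $C$ with the closed curve $V$, which is the image of $\Gamma'$ and has class $(n,n')$. Simple zeros correspond to transverse intersections. The algebraic intersection number is $n'-n=k$, where a point counts positively if the slope of $C$ there is less than $n'/n$.

At $V(0)=(\frac\pi2,\frac\pi2)$ the slope of $C$ is $m'/m<n'/n$, so this point counts $+1$. Since $q$ is odd, $V$ misses $(0,0)$. By symmetry it suffices to examine intersections at interior points of $C_\kappa$.

If $m\leq m'$, all slopes of $C_\kappa$ are at most $m'/m$. So the other intersections are transverse and positive, and there are $k-1$ of them.

If $m>m'$, then $C_\kappa$ is strictly concave. Its tangent line $L$ at $(\frac\pi2,\frac\pi2)$ belongs to $\Gamma$, because $m$ and $m'$ are odd. Suppose that a line $L'$ of $\Gamma'$ meets $C_\kappa$ at an interior point where the slope of $C_\kappa$ is at most $n'/n$. By concavity, $L'$ is strictly below $L$ at that point and strictly above $L$ at $\xi=\frac\pi2$. So the two lines cross in the strip, contradicting Lemma \ref{plane}. The other intersections are therefore transverse and negative, and there are $1-k$ of them.

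\medskip
{\em Step 3: conclusion.} Near a zero of $J$, let $t$ be the coordinate along the arc and $w_1,w_2$ the normal coordinates. Since the zero is simple, the Jacobian matrix is non-zero there, say $\partial_{w_1}E_1\neq0$. Solve $E_1=0$ for $w_1$. Then $E_2$ takes the form $w_2G(t,w_2)$, where $G(t,0)=\pm J/\partial_{w_1}E_1$ has a simple zero. So $R$ is locally the union of the arc and a smooth curve transverse to it.

Near all other points of the arc, $R$ coincides with the arc. Hence the closure of $R^n$ is a closed 1-manifold. The involution $\iota$ preserves each circle which meets the arc. It acts on that circle non-trivially and with a fixed point, so it has exactly two fixed points there.
\end{proof}

For example, the $(4,5)$, $(4,7)$, $(4,9)$, $(4,11)$ and $(4,13)$ torus knots have $k=3,-3,5,-5,7$. So $1,2,2,3,3$ circles cross the arc, in agreement with the calculations of \cite{FKP}.

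\subsection{The instanton complex}
The variety $R$ is non-degenerate, in the sense of the conjecture, when it is regular and transverse to the arc $\{\gamma=\theta\}$; see \cite[Section 2]{FKP} and \cite[Section 7]{HHK1}. We check this in case (I), where $R$ is regular everywhere by Theorem \ref{torus}.

At the abelian point, transversality holds because $\Rb$ maps to the line $(t,2t)$ \cite[Theorem 4.1]{FKP}. A non-abelian point with $\gamma=\theta$ does not map to a corner \cite[Section 11]{HHK1}. It satisfies $b=c$, so $A^p=B^{-q}$ is central. Thus $u\in\frac\pi p\ZZ$ and $v\in\frac\pi q\ZZ$. As $m$ is prime to $p$ and $n$ is prime to $q$, we have $g_1\ne0$. So a non-zero tangent vector to $R$ has $(\dot u,\dot v)\neq0$, and along it the derivative of $b^{-1}c=A^pB^q$ is $p\dot u\,\bp+q\dot v\,\bq\neq0$. Since $b^{-1}c$ is conjugate to $e^{(\theta-\gamma)\bk}$, this proves transversality.

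For every torus knot, the reduced instanton complex obtained with no perturbation in $Y$ has $1+|\sigma(T_{p,q})|$ generators \cite{HHK1}, \cite[Section 11.10]{HHK2}. The rank of its homology is the sum of the absolute values of the coefficients of the Alexander polynomial, by \cite{LY} and \cite[Proposition 1.4]{KM3}. Since $n'p+mq=pq+1$, summing geometric series gives the familiar formula \cite{LL}
\[
\frac{(t^{pq}-1)(t-1)}{(t^p-1)(t^q-1)}=\sum_{\substack{0\le i<n'\\0\le j<m}}t^{ip+jq}-\sum_{\substack{n'\le i<q\\ m\le j<p}}t^{ip+jq-pq}.
\]
The exponents are distinct modulo $pq$, so the homology has rank $mn'+m'n$. Therefore the differential $\partial$ satisfies
\begin{equation}\label{rank}
2\operatorname{rank}\partial=1+|\sigma(T_{p,q})|-(mn'+m'n).
\end{equation}

Put $\delta=0$ in case (I) and $\delta=1$ in case (II). In case (III) put $\delta=0$ if $k>0$ and $\delta=1$ if $k<0$. We read $T_{0,1}$ as the unknot.

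\begin{thm}\label{diff}
The differential has rank $\frac12|\sigma(T_{|l|,|k|})|+\delta$. If it vanishes, then the closure of $R^n$ misses $\Rb$. The conjecture fails for the standard tangle of $T_{p,q}$ if and only if $p,q,r$ are odd, $p\not\equiv\pm2\pmod q$, and $q\not\equiv\pm2\pmod p$.
\end{thm}

The knot $T_{|l|,|k|}$ results from $T_{p,q}$ by the non-orientable band move used by Batson \cite{Ba}. The next lemma is an exact form of the Gordon--Litherland estimate \cite{GL} for that move.

\begin{lem}\label{sig}
$|\sigma(T_{p,q})|-|\sigma(T_{|l|,|k|})|=mn'+m'n-1+2\delta$.
\end{lem}

\begin{proof}
If $p=2$, then $l=0$, $k=1$, and both sides equal $q-1$. Otherwise $l$ and $k$ are non-zero, and they have opposite signs because $pk+ql=2$. Relabel the pairs $(m,n),(m',n')$ as $(m_1,n_1),(m_2,n_2)$ so that $l_1=m_1-m_2=|l|$ and $k_1=n_1-n_2=|k|$. Then $e=m_1n_2-m_2n_1$ is the sign of $l$.

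The Brieskorn--Hirzebruch formula (see \cite{GLM}) gives
\[
|\sigma(T_{p,q})|=(p-1)(q-1)-4M(p,q),
\]
where $M(p,q)$ counts the pairs of positive integers $(i,j)$ with $i/p+j/q<1/2$. Let $\Omega$ be the set of integer points whose first coordinate is congruent to $p$ modulo 2 and whose second coordinate is even and positive. Sending $(i,j)$ to $(p-2i,2j)$ shows that $M(p,q)$ counts the points of $\Omega$ strictly below the open segment from $0$ to $(p,q)$. Since $l_1\equiv p\pmod 2$, the same description holds for $M(l_1,k_1)$.

The triangle with vertices $0$, $(l_1,k_1)$, $(p,q)$ has area one, and $(m_1,n_1)$ is the midpoint of one side. By Pick's theorem it contains no other lattice points. The point $(l_1,k_1)$ is not in $\Omega$, because $k_1$ is odd. The point $(m_1,n_1)$ is in $\Omega$ exactly when $m_2$ is even, and it lies below the segment to $(p,q)$ exactly when $e=1$. Replacing that segment by the other two sides of the triangle gives
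\[
M(p,q)=M(l_1,k_1)+H+[e=1,\ m_2\text{ even}],
\]
where a bracket is $1$ if its condition holds and $0$ otherwise, and
\[
H=\sum_{i=0}^{m_2-1}\Big(\Big\lceil \frac{k_1}2+\frac{in_2}{m_2}\Big\rceil-1\Big)=\Big\lceil\frac{m_2k_1}2\Big\rceil+\frac{(m_2-1)(n_2+1)}2-m_2.
\]
The last equality is Hermite's identity, applied to the relatively prime pair $m_2,n_2$. Thus
\[
4H=2m_2n_1-2m_2-2n_2-2+2[m_2\text{ odd}].
\]
We also have $(p-1)(q-1)-(l_1-1)(k_1-1)=2(m_1n_2+m_2n_1)-2m_2-2n_2$. Since $2m_1n_2=mn'+m'n+e$, the difference of signatures is
\[
mn'+m'n+e+2-2[m_2\text{ odd}]-4[e=1,\ m_2\text{ even}].
\]
This equals $mn'+m'n+1$ if $l>0$ and $m'$ is odd, or if $l<0$ and $m$ is even. Otherwise it equals $mn'+m'n-1$. The first alternative occurs exactly when $\delta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
The rank formula follows from \eqref{rank} and Lemma \ref{sig}. Non-trivial torus knots have non-zero signature. So $\partial=0$ exactly when $\delta=0$ and $\min(|l|,|k|)\leq1$. By Theorem \ref{torus}, the closure of $R^n$ misses $\Rb$ exactly when $\nu=0$.

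In case (II), $\nu\neq0$ and $\partial\neq0$. In case (III), $l$ is even, and $l=0$ forces $k=1$. So $\partial=0$ if and only if $k=1$, that is, if and only if $\nu=0$.

In case (I), $R$ is non-degenerate and $\nu=0$, so the hypotheses of the conjecture hold. Its conclusion holds if and only if $|k|=1$ or $|l|=1$. Here $k,l$ are odd, $|k|<q$, $|l|<p$ and $pk+ql=2$. Hence $|k|=1$ if and only if $p\equiv\pm2\pmod q$, and $|l|=1$ if and only if $q\equiv\pm2\pmod p$.
\end{proof}

\subsection{The $(5,10j+1)$ torus knots}
For $j\ge1$ take $(p,q,r,s)=(5,10j+1,8j+1,-4)$. This is case (I), with $l=-3$ and $k=6j+1$. The variety $R$ is a regular 1-manifold, the disjoint union of the binary dihedral arc and some circles. The instanton complex has $24j+1$ generators and its homology has rank $16j+1$. So the differential has rank $4j$. For the $(5,11)$ torus knot there are $25$ generators and the homology has rank $17$.

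\section{Generalization and questions}

Section 6 of \cite{FKP} proposes a tangle analogue of the $A$-polynomial, defined from the image of the traceless $SL(2,\mathbb C)$ character variety in the complex pillowcase. Theorem \ref{equator} shows that this image detects split tangles. If $T$ is split, then $\lambda$ is trivial on the whole image. If not, the image contains infinitely many points at which the trace of $\lambda$ is arbitrarily near $0$. On dihedral characters this trace takes only finitely many values, all non-zero, by the proof of Lemma \ref{odd}. So the Zariski closure of the image has a component of positive dimension which does not come from dihedral characters.

Two natural questions are not answered here. Theorem \ref{torus} counts the circles which meet the binary dihedral arc, but we have no formula for the number which miss it. Theorem \ref{equator} shows that $\lambda$ can be made traceless for every non-split tangle, but we do not know which other values its trace must take.

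\begin{thebibliography}{HHK2}

\bibitem[Ba]{Ba} J. Batson, {\em Nonorientable slice genus can be arbitrarily large}, Math. Res. Lett. 21 (2014).

\bibitem[BD]{BD} P. Braam and S. Donaldson, {\em Floer's work on instanton homology, knots and surgery}, The Floer memorial volume, Birkh\"auser, 1995.

\bibitem[DS]{DS} A. Daemi and C. Scaduto, {\em Equivariant aspects of singular instanton Floer homology}, Geom. Topol. 28 (2024).

\bibitem[FKP]{FKP} Y. Fukumoto, P. Kirk and J. Pinz\'on-Caicedo, {\em Traceless $SU(2)$ representations of 2-stranded tangles}, arXiv:1305.6042.

\bibitem[GL]{GL} C. McA. Gordon and R. Litherland, {\em On the signature of a link}, Invent. Math. 47 (1978).

\bibitem[GLM]{GLM} C. McA. Gordon, R. Litherland and K. Murasugi, {\em Signatures of covering links}, Canad. J. Math. 33 (1981).

\bibitem[HHK1]{HHK1} M. Hedden, C. Herald and P. Kirk, {\em The pillowcase and perturbations of traceless representations of knot groups}, Geom. Topol. 18 (2014).

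\bibitem[HHK2]{HHK2} M. Hedden, C. Herald and P. Kirk, {\em The pillowcase and traceless representations of knot groups II: a Lagrangian-Floer theory in the pillowcase}, arXiv:1501.00028.

\bibitem[KM1]{KM1} P. Kronheimer and T. Mrowka, {\em Dehn surgery, the fundamental group and $SU(2)$}, Math. Res. Lett. 11 (2004).

\bibitem[KM2]{KM2} P. Kronheimer and T. Mrowka, {\em Knots, sutures, and excision}, J. Differential Geom. 84 (2010).

\bibitem[KM3]{KM3} P. Kronheimer and T. Mrowka, {\em Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011).

\bibitem[KM4]{KM4} P. Kronheimer and T. Mrowka, {\em Tait colorings, and an instanton homology for webs and foams}, arXiv:1508.07205.

\bibitem[LL]{LL} T. Y. Lam and K. H. Leung, {\em On the cyclotomic polynomial $\Phi_{pq}(X)$}, Amer. Math. Monthly 103 (1996).

\bibitem[LY]{LY} Z. Li and F. Ye, {\em Instanton Floer homology, sutures, and Heegaard diagrams}, arXiv:2010.07836.

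\bibitem[LPZ]{LPZ} T. Lidman, J. Pinz\'on-Caicedo and R. Zentner, {\em Toroidal integer homology three-spheres have irreducible $SU(2)$-representations}, arXiv:2101.02621.

\bibitem[Su]{Su} D. Sullivan, {\em Combinatorial invariants of analytic spaces}, Proceedings of Liverpool Singularities Symposium I, Lecture Notes in Math. 192, 1971.

\bibitem[W]{W} B. J. Wuebben, {\em Instanton and pillowcase homology of the $(-2,3,q)$ pretzel knots}, arXiv:2607.26096.

\bibitem[XZ]{XZ} Y. Xie and B. Zhang, {\em Instanton Floer homology for sutured manifolds with tangles}, arXiv:1907.00547.

\bibitem[Ze]{Ze} R. Zentner, {\em Integer homology 3-spheres admit irreducible representations in $SL(2,\mathbb C)$}, Duke Math. J. 167 (2018).

\end{thebibliography}

\end{document}
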